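\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $\db$-Neumann problem on products]{Solution of the $\db$-Neumann problem on a product of pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $\db$-Neumann problem with smooth data, in every positive degree, on a product of smooth bounded pseudoconvex domains of any dimensions. The solution is a combination, with smooth coefficients, of finitely many explicit functions. Our hypothesis on the factors holds for convex domains and at points of finite type, and it is necessary for almost every scaling of the factors. We also find the exact regularity of each solution and the exact range of Sobolev spaces preserved by the Neumann operator.
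\end{abstract}

\maketitle

\section{Introduction}

On a bounded pseudoconvex domain in $\mathbb{C}^n$, the operator $\square=\db\db^*+\db^*\db$ has a positive lower bound on $(0,q)$-forms for $q\ge1$ \cite{Ho}. The $\db$-Neumann problem $\square u=f$ thus has a unique solution $u=Nf$. We scale the norm on forms so that $|d\bar z_k|=2$. This only multiplies $N$ by a constant, and it makes $\square$ act on coefficients as $-\Delta$.

Suppose the domain is smooth. Let $y$ be smooth on the closure, positive inside, and equal to the distance to the boundary in a collar. In the collar $\nu=\db y$ has length one, and we write $\iota$ for the adjoint of $\nu\wedge$. The boundary conditions are the vanishing of
\begin{equation}\label{bc}
\tau^0u=(\nu\wedge\iota u)|_{y=0},\qquad \tau^1u=(\iota\db u)|_{y=0}.
\end{equation}

On a product domain, smooth data need not give a smooth solution. Ehsani found logarithmic and arctangent singularities for $(0,1)$-forms on a product of two half-planes \cite{E1} and on the bi-disc \cite{E2}. He later obtained asymptotic series of singular functions for products of any number of planar domains \cite{E3}, and for the Dirichlet problem on general smooth products \cite{E4}. His method passes to a Dirichlet problem by differentiation, a step which relies on the factors having dimension one. For factors of higher dimension, Chakrabarti and Shaw \cite{CS} developed the $L^2$ theory and proved regularity of $\db^*N$ on closed $(0,1)$-forms, and Chakrabarti \cite{Ch}, following Fu \cite{Fu}, computed the spectrum.

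Here we describe $N$ on
\[
\Omega=\Omega_1\times\cdots\times\Omega_m,\qquad m\ge2,
\]
where each $\Omega_j\subset\mathbb{C}^{n_j}$ is smooth, bounded and pseudoconvex. A subscript $j$, as in $y_j,\tau_j^0,\Delta_j$, refers to the $j$th factor. For $\emptyset\ne J\subset I\subset\{1,\dots,m\}$ put $|y_J|^2=\sum_{j\in J}y_j^2$ and
\[
\Phi_{IJ}=\int_1^\infty e^{-s^2|y_J|^2}\prod_{i\in I\setminus J}\erfc(sy_i)\times
\begin{cases} ds/s,&|J|\text{ even},\\ |y_J|^2\,ds,&|J|\text{ odd},\end{cases}
\]
where $\erfc x=1-\erf x=\frac2{\sqrt\pi}\int_x^\infty e^{-t^2}dt$. For $|I|\le3$ these are elementary functions modulo smooth ones; see Section \ref{edges}.

Let $D$ be smooth, bounded and pseudoconvex, and let $U\subset\Db$ be relatively open. Let $\Lambda(U)$ be the set of $\lambda>0$ such that $(\square+\lambda)^{-1}f$ is smooth on $U$ for all $f\in C^\infty_{(0,q)}(\Db)$ and all $q\ge1$. We call $U$ \emph{admissible} if $\Lambda(U)=(0,\infty)$. By Proposition \ref{examples}, the set of interior points and points of finite type is always admissible, and all of $\Db$ is admissible under either of the following conditions.
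\begin{itemize}
\item[(C)] The Neumann operator of $D$ is compact on $(0,1)$-forms.
\item[(P)] $D$ has a defining function which is plurisubharmonic on $\partial D$.
\end{itemize}
Planar domains and domains of finite type satisfy (C). Convex domains satisfy (P).

\begin{thrm}\label{main}
Let $q\ge1$, let $f\in C^\infty_{(0,q)}(\Ob)$, and let $U_j\subset\Ob_j$ be nonempty and relatively open.

\textup{(a)} If every $U_j$ is admissible, then
\begin{equation}\label{form}
Nf=\beta+\sum_{|I|\ge2}\ \sum_{\emptyset\ne J\subset I}\alpha_{IJ}\Phi_{IJ},
\end{equation}
where the forms $\alpha_{IJ}$ are smooth on $\Ob$ and $\beta$ is smooth on $U_1\times\dots\times U_m$. For $m=2$ this gives, with coefficients of the same kind,
\begin{equation}\label{form2}
Nf=\alpha\log(y_1^2+y_2^2)+\beta+\gamma\arctan(y_1/y_2).
\end{equation}

\textup{(b)} With no admissibility hypothesis, $Nf-Ne^{-\square}f$ has the form \eqref{form} with $\beta$ smooth on $\Ob$.

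\textup{(c)} If some $U_j$ is not admissible, then for almost every $r\in(0,\infty)^m$ there is a smooth datum on $\prod r_j\Omega_j$ for which \eqref{form} fails on $\prod r_jU_j$.
\end{thrm}

Admissibility of $\Db$ implies global regularity of $N$ on $D$, so it fails for worm domains \cite{Cr}. We do not know whether the converse implication holds, or whether the exceptional null set in (c) can be removed.

On the bi-disc, \eqref{form2} holds with $y_j=1-|z_j|$ near the torus. Theorem 1.1 of \cite{E2} is stated with $\log|z_j|$ in place of $y_j$. The two are not interchangeable: Proposition \ref{logr} shows that the latter formula holds only when $Nf$ is smooth. So \eqref{form2} also corrects that statement.

The singular part can be read off from the data. For $i\ne j$, $l\ge0$ and $d,d'\in\{0,1\}$, we call
\begin{equation}\label{obs}
\tau_i^d\tau_j^{d'}\sum_{a+b=l}\Delta_i^a(\Delta_i-\Delta)^bf
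\end{equation}
an \emph{obstruction of order} $2l+2+d+d'$. It is a form along the edge $y_i=y_j=0$. Let $\kappa(f)\in\{2,3,\dots,\infty\}$ be the least order of an obstruction which is not identically zero.

\begin{thrm}\label{sharp}
Suppose every $\Ob_j$ is admissible, and let $f\in C^\infty_{(0,q)}(\Ob)$, $q\ge1$. Then $Nf$ is smooth on $\Ob$ if and only if $\kappa(f)=\infty$. If $\kappa=\kappa(f)$ is finite, then $Nf\in W^s(\Omega)$ exactly when $s<\kappa+1$. In that case $Nf$ is in $C^{\kappa-1,\theta}(\Ob)$ for all $\theta<1$ but is not in $C^{\kappa-1,1}(\Ob)$.
\end{thrm}

Thus corners where three or more faces meet impose no further conditions. The leading singularity is given in \eqref{lead}. For $(0,1)$-forms on the bi-disc, the theorem says that $Nf$ is smooth if and only if, for every $l$, the operator $\sum_{a+b=l}(-1)^b\Delta_1^a\Delta_2^b$ sends $\partial f_1/\partial\bar z_2$ and $\partial f_2/\partial\bar z_1$ to functions vanishing on the torus. A sufficient condition for regularity was given in \cite{E2}.

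\begin{thrm}\label{sob}
Suppose each factor satisfies \textup{(C)} or \textup{(P)}, and let $s\ge0$. Then $N$ is bounded on $W^s_{(0,1)}(\Omega)$ if and only if $s<4$. For $2\le q\le\dim\Omega$, it is bounded on $W^s_{(0,q)}(\Omega)$ if and only if $s<3$.
\end{thrm}

The proofs use the heat semigroup, which factors over the product. Several ingredients are borrowed. The commutator estimate and elliptic regularization come from Kohn and Nirenberg \cite{KN}, with a large spectral parameter in the role of Kohn's weight \cite{Ko}. The treatment of (P) adapts the vector field method of Boas and Straube \cite{BS}. Boundary layer expansions are classical for elliptic problems, and so are compatibility conditions at the corners of a polygon; for the latter see \cite{Gr}.

\section{Setup}

We identify $u_1\otimes\dots\otimes u_m$ with $u_1\wedge\dots\wedge u_m$. Then $\square$ is the closure of $\sum\square_j$ \cite{Ch,CS}, so
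\begin{equation}\label{prod}
N=\int_0^\infty e^{-t\square}\,dt,\qquad e^{-t\square}=e^{-t\square_1}\otimes\dots\otimes e^{-t\square_m}.
\end{equation}
A form smooth on $\Ob$ is in $\Dom\square$ when every $\tau_j^0$ and $\tau_j^1$ annihilates it. This follows by integration by parts, since smooth forms are dense in $\Dom\db$. For an integer $s\ge0$, the Hilbert tensor product of the spaces $W^s(\Omega_j)$ lies between $W^{ms}(\Omega)$ and $W^s(\Omega)$. Hence continuous, degree preserving operators on the smooth forms of one factor act on the smooth forms of $\Ob$, and those belonging to different factors commute.

For the rest of this section we work on one factor $D$. Write $\|\cdot\|_s$ for the $W^s$ norm and $\vartheta$ for the formal adjoint of $\db$, and put
\[
P=\db+\vartheta,\qquad R(\lambda)=(\square+\lambda)^{-1},\qquad \mu=\sqrt\lambda.
\]
Let $V$ be the space of $(0,q)$-forms in $W^1$ with $\tau^0u=0$. It is dense in $\Dom\db\cap\Dom\db^*$ \cite{Ho}.

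Define $\tau^{2a+d}=\tau^d\Delta^a$ for $d=0,1$. The values of $\tau^k$ are normal forms along $\partial D$ for even $k$, and tangential forms for odd $k$. Let $\phi$ be a form of the type appropriate to $k$, extended constantly along normals and cut off. Then $\tau^p(y^k\phi/k!)$ is $0$ for $p<k$ and $\phi$ for $p=k$. Solving a triangular system, we obtain for any finite $\kappa$ continuous extension operators $E^k$ with
\begin{equation}\label{ext}
\tau^pE^k=\delta_{pk},\qquad 0\le p,k<\kappa.
\end{equation}

Let $X$ be a real vector field tangent to $\partial D$, acting on coefficients. The map
\[
\omega\mapsto\langle\omega,X\nu\rangle\nu-\langle\omega,\nu\rangle X\nu-\langle\nu,X\nu\rangle\langle\omega,\nu\rangle\nu
\]
on $(0,1)$-forms is skew-Hermitian and sends $\nu$ to $-X\nu$. Extend it to all degrees as a derivation, cut it off away from the boundary, and call the result $A_X$. Then
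\[
T=X+A_X+\tfrac12\operatorname{div}X
\]
is skew-symmetric on $W^1$. Near $\partial D$ it commutes with $\nu\wedge$, and hence with $\iota$. In particular it preserves the condition $\tau^0u=0$.

Fix finitely many fields $X_i$ which, near $\partial D$, are tangent to the level sets of $y$ and span their tangent spaces. For $k\ge1$ and forms $v$ of mixed degree,
\begin{equation}\label{nc}
\|v\|_k\le C\Big(\sum_i\|T_i^kv\|+\|Pv\|_{k-1}+\|v\|_{k-1}\Big).
\end{equation}
Indeed, $P$ is elliptic, which handles the interior and expresses $\partial_y$ through $P$ and tangential derivatives, and the system $(X_i^k)$ is elliptic on each level set.

\begin{lemma}\label{energy}
Let $k\ge1$, and let $\lambda=0$ or $|\arg\lambda|\le3\pi/4$. Suppose $u\in V\cap W^{2k+2}$ and $(Pu,Pv)+\lambda(u,v)=(f,v)$ for all $v\in V$. Put $a=T^kPu$ and $b=kT^{k-1}[P,T]u$. Then
\[
\|a\|^2+|\lambda|\,\|T^ku\|^2\le C_0\|b\|^2+C(\|f\|_k+\|Pu\|_{k-1})\|u\|_k,
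\]
where $C_0$ is absolute and $C$ is independent of $\lambda$. The same holds, uniformly in $0<\delta\le1$, with $(P,\sqrt\delta\,\nabla)$ in place of $P$.
\end{lemma}

\begin{proof}
The operators $P_0=P$, $P_{j+1}=[P_j,T]$ have order at most one, and
\begin{equation}\label{comm}
PT^p=\sum_j\binom pjT^{p-j}P_j.
\end{equation}
Take $v=(-1)^kT^{2k}u$. In the terms with $j\ge2$, the powers of $T$ can be distributed so that at most $k-1$ fall on each side. Therefore
\[
\|a\|^2+2(a,b)+\lambda\|T^ku\|^2=(T^kf,T^ku)+O(\|Pu\|_{k-1}\|u\|_k).
\]
Now use $|x+\lambda x'|\ge c(x+|\lambda|x')$ for $x,x'\ge0$, and absorb $2(a,b)$.
\end{proof}

\begin{lemma}\label{large}
For every $s\ge0$ there is $\lambda_s\ge1$ such that, in every degree $q\ge0$,
\[
|\lambda|\,\|R(\lambda)f\|_s+|\mu|\,\|PR(\lambda)f\|_s\le C_s(\|f\|_s+|\mu|^s\|f\|)
\]
whenever $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge\lambda_s$.
\end{lemma}

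\begin{proof}
Let $s=k$ be an integer and let $f$ be smooth. The coercive problem
\[
(Pu,Pv)+\delta(\nabla u,\nabla v)+\lambda(u,v)=(f,v),\qquad v\in V,
\]
has a solution $u\in V$ which is smooth on $\Db$ \cite{KN}, and $(1+\delta)P^2u=f-\lambda u$. Put $M_k=|\mu|\,\|u\|_k+\|Pu\|_k$. Taking $v=u$ gives $|\mu|M_0\le C\|f\|$. Apply \eqref{nc} to $u$ and $Pu$, and use Lemma \ref{energy} with $\|b\|\le C\|u\|_k$. This gives
\[
M_k\le C\Big((\|f\|_k+\|u\|_k)^{1/2}\|u\|_k^{1/2}+\|f\|_{k-1}+|\mu|M_{k-1}\Big).
\]
For large $|\mu|$ we obtain $|\mu|M_k\le C(\|f\|_k+|\mu|\,\|f\|_{k-1}+|\mu|^2M_{k-1})$. By induction, $|\mu|M_k\le C(\|f\|_k+|\mu|^k\|f\|)$ uniformly in $\delta$. A weak limit as $\delta\to0$ solves the problem with $\delta=0$, so it equals $R(\lambda)f$. Density gives the estimate for $f\in W^k$. Interpolation of the norms $\|\cdot\|_s+|\mu|^s\|\cdot\|$ gives it for real $s$.
\end{proof}

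The next lemma reaches the remaining values of $\lambda$.

\begin{lemma}\label{zeroone}
The set $\Lambda(U)$ either has measure zero or equals $(0,\infty)$. In the second case, for every $\chi\in C_c^\infty(U)$, every compact $K\subset\mathbb{C}\setminus(-\infty,0]$ and every $k$, there are $C$ and $l$ such that, in all degrees,
\[
\|\chi R(\lambda)f\|_k\le C\|f\|_l,\qquad\lambda\in K.
\]
\end{lemma}

\begin{proof}
On smooth functions,
\begin{equation}\label{degzero}
\lambda R(\lambda)=1-\vartheta R(\lambda)\db,
\end{equation}
so the definition of $\Lambda(U)$ may include $q=0$. Let $F_{\chi,s,l}$ be the set of $\lambda>0$ such that $\|\chi R(\lambda)f\|_s\le l\|f\|_l$ for all smooth $f$. It is closed in $(0,\infty)$ and increases with $l$. By the closed graph theorem, $\Lambda(U)=\bigcap_{\chi,s}\bigcup_lF_{\chi,s,l}$. Countably many $\chi$ suffice, so $\Lambda(U)$ is measurable.

Suppose $\Lambda(U)$ meets a compact interval $L\subset(0,\infty)$ in measure $2\eta>0$. It is enough to prove the estimate. Choose a smooth domain $G$ with $K\cup L\subset G\Subset\mathbb{C}\setminus(-\infty,0]$, and let $g>0$ be its Green's function. Given $s$, choose $l$ so that $F=L\cap F_{\chi,s,l}$ has measure at least $\eta$.

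The function $p(\lambda)=\int_Fg(\lambda,x)\,dx$ is continuous, harmonic off $F$, and zero on $\partial G$. It satisfies $p\le C_1$ on $G$ and $p\ge\theta C_1$ on $K$, where $C_1$ and $\theta>0$ \emph{do not depend on $s$}. Let $\varphi$ be holomorphic on $G$, with $|\varphi|\le1$ on $G$ and $|\varphi|\le\epsilon\le1$ on $F$. The maximum principle gives $\log|\varphi|\le(p/C_1)\log\epsilon$, so $|\varphi|\le\epsilon^\theta$ on $K$.

Extend $\chi R(\lambda)f$ to the whole space by an operator bounded on all $W^s$, $s\ge0$, and let $u_j(\lambda)$ be the Littlewood--Paley piece at frequency $2^j$. It is holomorphic in $\lambda$. Its $L^2$ norm is at most $C\|f\|_l$ on $G$ and at most $C2^{-js}\|f\|_l$ on $F$. Pairing with unit vectors, we find $\|u_j(\lambda)\|\le C2^{-js\theta}\|f\|_l$ on $K$. Take $s>k/\theta$ and sum.
\end{proof}

\begin{prop}\label{examples}
\textup{(a)} The union of $D$ and the boundary points of finite type is admissible.

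\textup{(b)} Under \textup{(C)} or \textup{(P)}, $R(\lambda)$ is bounded on every $W^s_{(0,q)}(D)$, $s\ge0$. This holds for $\lambda\ge0$ if $q\ge1$, and for $\lambda>0$ if $q=0$.
\end{prop}

\begin{proof}
(a) Near a point of finite type there is a subelliptic estimate \cite{Ca}. Hence, for some $\epsilon>0$, if $u\in\Dom\square$ and $\square u$ is locally in $W^s$ there, then $u$ is locally in $W^{s+\epsilon}$ \cite{KN}. Apply this repeatedly to $\square u=f-\lambda u$. At interior points use ellipticity.

(b) It suffices to treat integers $s=k$. Let $q\ge1$, fix $L>0$, and let $0\le\lambda\le L$. For $u\in\Dom\square\cap W^{2k+2}$ and $f=(\square+\lambda)u$, we claim that
\begin{equation}\label{apriori}
m_k:=\|u\|_k+\|Pu\|_k\le C\|f\|_k
\end{equation}
uniformly in $\lambda$. The case $k=0$ follows from the lower bound for $\square$. Lemma \ref{energy} and \eqref{nc} give $\|Pu\|_k\le C(\|f\|_k+\|u\|_k)$. By induction, it remains to show
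\begin{equation}\label{goal}
\|u\|_k\le C(\|f\|_k+m_{k-1}).
\end{equation}

Under (C), for every $\epsilon>0$ we have $\|v\|\le\epsilon\|Pv\|+C_\epsilon\|v\|_{-1}$ on $V$, in all positive degrees \cite[Chapter 4]{St}. Take $v=T_i^ku$ and use \eqref{nc} to get \eqref{goal}.

Assume (P), with defining function $\rho$. We first find, for small $\epsilon>0$, a field $Z=\sum Z_j\partial/\partial z_j$ such that on $\partial D$
\begin{equation}\label{field}
Z\rho=1,\qquad\Big|\sum_j\rho_j\frac{\partial Z_j}{\partial\bar z_p}\Big|\le C_1\sqrt\epsilon\quad\text{for all }p.
\end{equation}
Here numbered constants are independent of $\epsilon$, while $C$ may depend on it. At each boundary point let $Z$ minimize $\sum(\rho_{j\bar p}+\epsilon\delta_{jp})Z_j\bar Z_p$ subject to $Z\rho=1$, and extend $Z$ smoothly. On $\partial D$, the quantity $\epsilon|Z|^2$ is bounded independently of $\epsilon$, and $\sum_j\rho_{j\bar p}Z_j+\epsilon Z_p=c\rho_{\bar p}$ for a smooth function $c$. Also $\db(Z\rho)$ is a multiple of $\db\rho$ there. So the sum in \eqref{field} equals $g\rho_{\bar p}+\epsilon Z_p$ for a smooth function $g$. Replacing $Z$ by $(1-g\rho)Z$ gives \eqref{field}.

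Let $T$ correspond to $X=\ii(Z-\bar Z)$. Call a first order operator $B$ \emph{negligible} if
\[
\|Bu\|_{k-1}\le Ce_k,\qquad e_k:=m_{k-1}+(m_{k-1}\|u\|_k)^{1/2}.
\]
This property is preserved by multiplication on the left by smooth matrices. Clearly $\vartheta$ and operators of order zero are negligible. By \cite[p.~83, (2) and (3)]{BS}, so are the $\partial/\partial\bar z_j$ and all $(1,0)$ fields $Y$ with $Y\rho=0$ on $\partial D$.

For $B=\sum B^a\partial/\partial x_a+B^0$ and a complex covector $\xi$, put $\sigma_B(\xi)=\sum B^a\xi_a$. Using the fields $Y=\partial/\partial z_j-\rho_jZ$, we see that $B=-\ii\,\sigma_B(\partial\rho)T$ modulo negligible operators. Applied to each factor of a derivative of order $k$, this gives
\begin{equation}\label{onefield}
\|u\|_k\le C(\|T^ku\|+m_{k-1}).
\end{equation}
Applied to $\rho Z$ and to $\vartheta$, it shows that $ST$ is negligible whenever the matrix $S$ is a multiple of $\iota$ on $\partial D$.

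Let $B=[\db,T]$, so that $[P,T]=B+B^*$ with the formal adjoint. We have $\sigma_B(\partial\rho)=\psi\wedge$, where
\[
\psi=\ii\sum_{j,p}\rho_j\frac{\partial Z_j}{\partial\bar z_p}\,d\bar z_p.
\]
Also $\sigma_B(d\rho)=[B,\rho]=[\db\rho\wedge,T]+\db(X\rho)\wedge$, which is a multiple of $\nu\wedge$ on $\partial D$. Since $\sigma_{B^*}(\partial\rho)=-\sigma_B(d\rho-\partial\rho)^*$, on $\partial D$ the matrix $\sigma_{[P,T]}(\partial\rho)$ equals $\psi\wedge+(\psi\wedge)^*$ plus a multiple of $\iota$. In the notation of Lemma \ref{energy}, \eqref{field} now gives
\[
\|b\|\le C_2\sqrt\epsilon\,\|T^ku\|+Ce_k.
\]
By \eqref{comm}, $PT^ku=a+b+O(\|u\|_{k-1})$. The lower bound for $\square$ and Lemma \ref{energy} then yield
\[
\|T^ku\|\le C_3\|PT^ku\|\le C_4\|b\|+C(\|f\|_k\|u\|_k)^{1/2}+Ce_k.
\]
Fix $\epsilon$ with $C_2C_4\sqrt\epsilon\le\frac12$. With \eqref{onefield}, this proves \eqref{goal}, and so \eqref{apriori}.

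Now take $L\ge\max(\lambda_k,\lambda_{2k+2})$, and give $\mathcal D=\{u\in\Dom\square:u,\square u\in W^k\}$ its graph norm. By Lemma \ref{large}, $\square+L:\mathcal D\to W^k$ is an isomorphism, and $R(L)W^{2k+2}$ is a dense subspace of $\mathcal D$ contained in $W^{2k+2}$. So $\|u\|_k\le C\|(\square+\lambda)u\|_k$ on $\mathcal D$. By the method of continuity, $\square+\lambda:\mathcal D\to W^k$ is an isomorphism for $0\le\lambda\le L$. Since $L$ may be arbitrarily large, this settles $q\ge1$.

For $q=0$, write $R=R(\lambda)$ and $R'=R(L)$. The resolvent identity gives
\[
\vartheta R\db=1-LR'+(L-\lambda)(\vartheta R)(\db R'),\qquad\vartheta R=\vartheta R'\,(1+(L-\lambda)R),
\]
where $R$ acts only on $(0,1)$-forms. These operators are bounded on $W^k$ by Lemma \ref{large} and the case $q=1$. Now apply \eqref{degzero}.
\end{proof}

\section{Solution}

We begin with the heat semigroup of one factor. For $k\ge0$ put
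\[
H_k(y,t)=\frac1{\sqrt{\pi t}}\int_y^\infty\frac{(x-y)^k}{k!}\,e^{-x^2/4t}\,dx,\qquad H_{-k}=(-\partial_y)^kH_0.
\]
Thus $H_0=\erfc(y/2\sqrt t)$ and $H_{-1}=(\pi t)^{-1/2}e^{-y^2/4t}$. For all integers $k$ and $y\ge0$,
\begin{equation}\label{H}
\partial_yH_k=-H_{k-1},\qquad\partial_tH_k=H_{k-2},\qquad|H_k|\le C_kt^{k/2}e^{-y^2/8t}.
\end{equation}
For $k\ge1$ we have $kH_k=2tH_{k-2}-yH_{k-1}$. For $k\ge0$ the Laplace transform of $H_k$ in $t$ is $\mu^{-k-2}e^{-\mu y}$.

Given a smooth form $f$ on $\Db$, put $b_{-1}f=0$. Define $b_kf$ in the collar by solving, along the normals,
\begin{equation}\label{transport}
(2\partial_y+\Delta y)\,b_kf=\Delta b_{k-1}f,\qquad b_kf|_{y=0}=(-1)^{k+1}\tau^kf+\tau^1b_{k-1}f.
\end{equation}
Afterwards multiply all the $b_kf$ by one cutoff, supported in the collar and equal to $1$ near $\partial D$. Note that $b_kf$ is a continuous linear function of $\tau^0f,\dots,\tau^kf$.

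\begin{lemma}\label{heat}
For integers $s\ge0$ and $M\ge s+2$ there are $C$ and $l$ such that, for $0<t\le1$,
\[
\Big\|e^{-t\square}f-\sum_{a<M}\frac{t^a}{a!}\Delta^af-\sum_{k<2M}H_k(y,t)\,b_kf\Big\|_s\le Ct^{M-s-2}\|f\|_l.
\]
\end{lemma}

\begin{proof}
Let $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge\lambda_s$, so that $\re\mu\ge c|\mu|$. Put
\[
u=\sum_{a<M}\mu^{-2a-2}\Delta^af+e^{-\mu y}\sum_{k<2M}\mu^{-k-2}b_kf.
\]
Since $|\nabla y|=1$ in the collar,
\begin{align*}
(\lambda-\Delta)(e^{-\mu y}b)&=e^{-\mu y}\big(\mu(2\partial_y+\Delta y)b-\Delta b\big),\\
\tau^1(e^{-\mu y}b)&=\tau^1b-\mu\,\iota(\nu\wedge b)|_{y=0}.
\end{align*}
By \eqref{transport}, $\tau^0u=0$ and $\tau^1u=\mu^{-2M-1}\tau^1b_{2M-1}f$. Hence $\tilde u=u-E^1\tau^1u$ is in $\Dom\square$. The sums in $r=(\lambda-\Delta)\tilde u-f$ telescope, and the cutoff contributes exponentially small terms. So, for some $l$,
\[
\|r\|_s+|\mu|^s\|r\|\le C|\mu|^{s+1-2M}\|f\|_l.
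\]
By Lemma \ref{large}, $\|R(\lambda)f-u\|_s$ obeys the same bound.

Let $\Gamma_\varrho$ be the boundary of $\{|\lambda|\ge\varrho,\ |\arg\lambda|\le3\pi/4\}$, oriented upward. For any $\varrho>0$,
\begin{equation}\label{contour}
e^{-t\square}=\frac1{2\pi\ii}\int_{\Gamma_\varrho}e^{\lambda t}R(\lambda)\,d\lambda.
\end{equation}
Take $\varrho=\lambda_s/t$ and invert the Laplace transform in each term of $u$. The error is $O(t^{M-(s+3)/2}\|f\|_l)$.
\end{proof}

We return to $\Omega$. For $I\subset\{1,\dots,m\}$, $l\ge0$ and $k=(k_i)_{i\in I}$ with $k_i\ge0$, put
\[
\Psi_{Ilk}=\int_0^1t^l\prod_{i\in I}H_{k_i}(y_i,t)\,dt,\qquad
a_{Ilk}(f)=\frac1{l!}\Big(\sum_{j\notin I}\Delta_j\Big)^l\Big(\prod_{i\in I}b_{i,k_i}\Big)f.
\]
The \emph{weight} of $(I,l,k)$ is $w=2l+|k|+2$. By \eqref{H} and interpolation, the integrand has $C^s$ norm $O(t^{(w-s)/2-1})$ and $W^s$ norm $O(t^{(w-s)/2-1+|I|/4})$. Therefore
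\begin{equation}\label{psireg}
\Psi_{Ilk}\in C^{w-1,\theta}(\Ob)\quad(\theta<1),\qquad\Psi_{Ilk}\in W^s(\Omega)\quad(s<w+|I|/2).
\end{equation}
Moreover $\Psi_{Ilk}$ is smooth wherever $|y_I|>0$.

\begin{prop}\label{expansion}
Let $f\in C^\infty_{(0,q)}(\Ob)$, $q\ge1$. For every integer $w_0\ge2$,
\[
Nf-Ne^{-\square}f-\sum_{w<w_0}a_{Ilk}(f)\Psi_{Ilk}\in W^{w_0-1}(\Omega).
\]
If the $U_j$ are admissible, then $Ne^{-\square}f$ is smooth on $U_1\times\dots\times U_m$.
\end{prop}

\begin{proof}
We have $Nf-Ne^{-\square}f=\int_0^1e^{-t\square}f\,dt$. Insert Lemma \ref{heat}, with $s=w_0-1$, into each factor of \eqref{prod}. Every explicit term of the lemma has norm $O(t^{-s/2})$ as a map from a sufficiently high Sobolev space to $W^s$. For large $M$, every product containing a remainder is therefore bounded in $W^s(\Omega)$ for $t\le1$. The products of explicit terms of weight less than $w_0$ integrate to the stated sum. The others integrate to elements of $W^s$ by \eqref{psireg}.

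Next, $Ne^{-\square}f=\int_1^\infty e^{-t\square}f\,dt$. Let $\chi=\prod\chi_j$ with $\chi_j\in C_c^\infty(U_j)$, and fix an integer $s$ and $\varrho>0$. By \eqref{contour} and Lemmas \ref{large} and \ref{zeroone}, there is $l$ such that $\chi_je^{-t\square_j}:W^l\to W^{2s}$ has norm $O(e^{\varrho t})$ for $t\ge1$. Hence $\|\chi e^{-t\square}f\|_{2s}\le Ce^{m\varrho t}$. On the other hand $\|e^{-t\square}f\|\le e^{-ct}\|f\|$ with $c>0$. Interpolating,
\[
\|\chi e^{-t\square}f\|_s\le Ce^{(m\varrho-c)t/2},
\]
which is integrable when $\varrho<c/m$.
\end{proof}

\section{Behavior at the edges}\label{edges}

We write $\equiv$ for equality modulo functions of $y$ which are smooth on the closed orthant. First we reduce the $\Psi_{Ilk}$ to finitely many functions.

\begin{lemma}\label{reduce}
We have $\Psi_{Ilk}\equiv\sum_{\emptyset\ne J\subset I}p_J\Phi_{IJ}$, where $p_J$ is a homogeneous polynomial in $(y_i)_{i\in I}$, of degree $w$ if $|J|$ is even and $w-1$ if $|J|$ is odd. For bounded $y$, $|\partial_y^\gamma\Phi_{IJ}|\le C_\gamma|y_I|^{-|\gamma|-1}$.
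\end{lemma}

\begin{proof}
For $J\subset I$ and $a\ge0$ put
\[
K_{J,a}=\int_1^\infty s^{-a}e^{-s^2|y_J|^2}\prod_{i\in I\setminus J}\erfc(sy_i)\,ds.
\]
By its recurrence, $H_k$ for $k\ge0$ is a combination of $\erfc(y/2\sqrt t)$ and $\sqrt t\,e^{-y^2/4t}$ with coefficients polynomial in $y$ and $t$, each term being homogeneous of degree $k$ in $(y,\sqrt t)$. Substitute $s=1/(2\sqrt t)$. Modulo smooth functions, $\Psi_{Ilk}$ becomes a linear combination of terms $y^\gamma K_{J,a}$ with $a\ge3$ and
\begin{equation}\label{invar}
|\gamma|+a-1=w,\qquad a+|J|\text{ odd}.
\end{equation}
For $a\ge2$, integration by parts gives
\[
(a-1)K_{J,a}\equiv-2|y_J|^2K_{J,a-2}-\frac2{\sqrt\pi}\sum_{i\in I\setminus J}y_iK_{J\cup\{i\},a-1}.
\]
This preserves \eqref{invar} and produces no term with $J=\emptyset$. Repeat it until $a\le1$. If $a=1$, then $|J|$ is even and $K_{J,1}=\Phi_{IJ}$. If $a=0$, then $|J|$ is odd and the last step supplied the factor $|y_J|^2$, which again gives $\Phi_{IJ}$.

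The estimate holds because $\partial_y^\gamma$ of the integrand of $K_{J,a}$ is $O(s^{|\gamma|}e^{-s^2|y_I|^2/2})$.
\end{proof}

For $I=\{1\}$ we have $\Phi_{II}\equiv\frac{\sqrt\pi}2y_1\equiv0$. So $\Psi_{Ilk}$ is smooth when $|I|\le1$. Proposition \ref{expansion} holds also for $m=1$, and it follows that admissibility of $\Db$ implies global regularity, as claimed in the introduction.

For $a>0$, differentiation in $b$ and $c$ verifies
\begin{gather*}
\int_0^\infty e^{-s^2a^2}\erf(sb)\,ds=\frac{\arctan(b/a)}{a\sqrt\pi},\qquad
\int_0^\infty e^{-s^2a^2}\erf(sb)\,\frac{ds}s=\operatorname{arsinh}\frac ba,\\
\int_0^\infty e^{-s^2a^2}\erf(sb)\erf(sc)\,ds=\frac1{a\sqrt\pi}\arctan\frac{bc}{a\sqrt{a^2+b^2+c^2}}.
\end{gather*}
Also $\int_1^\infty e^{-s^2a^2}ds/s+\log a$ is an entire function of $a^2$. These formulas evaluate $\Phi_{IJ}$, modulo smooth functions, for $|I|\le3$. In particular, for $I=\{1,2\}$,
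\begin{equation}\label{two}
\Phi_{II}\equiv-\tfrac12\log(y_1^2+y_2^2),\qquad\Phi_{I\{1\}}\equiv\frac{y_1}{\sqrt\pi}\arctan\frac{y_1}{y_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Lemma \ref{reduce} into Proposition \ref{expansion}. The coefficient of $\Phi_{IJ}$ is a series with finitely many terms of each weight $w$, and those terms vanish to order at least $w-1$ on $\{y_I=0\}$. By Borel's lemma there is a smooth form $\alpha_{IJ}$ which, for every $w_0$, differs from the sum over $w<w_0$ by a form vanishing to order $w_0-1$ there. The product of this difference with $\Phi_{IJ}$ has bounded derivatives up to order $w_0-2$. Hence
\[
Nf-Ne^{-\square}f-\sum\alpha_{IJ}\Phi_{IJ}\in W^{w_0-2}(\Omega)
\]
for all $w_0$. This proves (b). Part (a) follows from the last assertion of Proposition \ref{expansion}, and \eqref{form2} follows from \eqref{two}.

For (c), suppose $U_1$ is not admissible. For $j\ge2$ let $\phi_j$ be a form of top degree on $r_j\Omega_j$ whose coefficient is the first Dirichlet eigenfunction. It is smooth on the closure and has no interior zeros, and $\square_j\phi_j=c_jr_j^{-2}\phi_j$ with $c_j>0$ independent of $r_j$. Put $\phi=\phi_2\otimes\dots\otimes\phi_m$. Then
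\[
N(f_1\otimes\phi)=\big((\square_1+\lambda)^{-1}f_1\big)\otimes\phi,\qquad\lambda=\sum_{j\ge2}c_jr_j^{-2}.
\]
The right side of \eqref{form} is smooth at points of $\prod r_jU_j$ where $y_2,\dots,y_m>0$. So if \eqref{form} holds for all smooth data, rescaling gives $r_1^2\lambda\in\Lambda(U_1)$. By Lemma \ref{zeroone} and Fubini's theorem, this confines $r$ to a null set.
\end{proof}

To determine when the singularities are present, we first subtract a smooth form.

\begin{lemma}\label{subtract}
Let $\kappa$ be finite with $2\le\kappa\le\kappa(f)$. There is a smooth $v\in\Dom\square$ such that $g=f-\square v$ has the same obstructions as $f$ and
\begin{equation}\label{vanish}
\tau_i^p\tau_j^{p'}g=0\qquad\text{for }i\ne j,\quad p+p'<\kappa-2.
\end{equation}
\end{lemma}

\begin{proof}
On the face $y_j=0$ define
\begin{equation}\label{h}
h_j^0=h_j^1=0,\qquad h_j^{p+2}=-\tau_j^pf-(\Delta-\Delta_j)h_j^p.
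\end{equation}
The obstruction \eqref{obs} equals $-\tau_j^{d'}h_i^{2l+2+d}$. If the datum is $\square v$ with $v\in\Dom\square$ smooth, then $h_i^p=\tau_i^pv$ and all obstructions vanish. So subtracting $\square v$ does not change them.

Fix $i\ne j$ and put $D^{p,p'}=\tau_i^ph_j^{p'}-\tau_j^{p'}h_i^p$. From \eqref{h},
\[
D^{p,p'+2}+D^{p+2,p'}+(\Delta-\Delta_i-\Delta_j)D^{p,p'}=0.
\]
By hypothesis $D^{p,p'}=0$ if $p'\le1$ and $p+p'<\kappa$. Induction on $p'$ gives $D^{p,p'}=0$ whenever $p+p'<\kappa$.

Using \eqref{ext}, put
\[
v_j=\sum_{p<\kappa}E_j^ph_j^p,\qquad\pi_j^p=E_j^p\tau_j^p\quad(p<\kappa),\qquad\pi_j^\kappa=1-\sum_{p<\kappa}\pi_j^p.
\]
For $k\in\{0,\dots,\kappa\}^m$ let $\pi^k=\prod_j\pi_j^{k_j}$. These projections sum to the identity, and for $p<\kappa$ we have $\tau_j^p\pi^k=0$ unless $k_j=p$. Furthermore
\begin{equation}\label{pi}
\pi^kv_j=0\ \text{ if }k_j\le1,\qquad\pi^kv_i=\pi^kv_j\ \text{ if }k_i+k_j<\kappa.
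\end{equation}
Choose an index $j(k)$ at which $k_j$ is least, and set $v=\sum_k\pi^kv_{j(k)}$.

If $k_j\le1$, then $k_{j(k)}\le1$. The first part of \eqref{pi} thus gives $\tau_j^0v=\tau_j^1v=0$, so $v\in\Dom\square$. If $k_i=p$, $k_j=p'$ and $p+p'<\kappa$, then $k_{j(k)}+k_j<\kappa$. The second part of \eqref{pi} thus gives $\tau_i^p\tau_j^{p'}v=\tau_i^p\tau_j^{p'}v_j=\tau_i^ph_j^{p'}$. For $p+p'<\kappa-2$ it follows that
\[
\tau_i^p\tau_j^{p'}\Delta v=\tau_i^p\big(h_j^{p'+2}+(\Delta-\Delta_j)h_j^{p'}\big)=-\tau_i^p\tau_j^{p'}f,
\]
which is \eqref{vanish}.
\end{proof}

\begin{lemma}\label{explicit}
Let $k,k'\ge0$, $\kappa=k+k'+2$ and $\zeta=y_1+\ii\,y_2$. Then
\[
\int_0^1H_k(y_1,t)H_{k'}(y_2,t)\,dt\equiv\frac{2(-1)^{\kappa+1}}{\pi\kappa!}\re\big((\ii)^{-k'-1}\zeta^\kappa\log\zeta\big).
\]
\end{lemma}

\begin{proof}
For arbitrary integer indices $a,b$, denote the integral by $\psi_{a,b}$. By \eqref{H}, $\psi_{a-2,b}+\psi_{a,b-2}\equiv0$. The integrals preceding \eqref{two} give $\psi_{-1,-1}\equiv-\frac2\pi\log|\zeta|$ and $\psi_{-2,0}\equiv-\frac2\pi\arg\zeta$. Hence
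\[
\psi_{a,b}\equiv-\tfrac2\pi\re\big((\ii)^{-b-1}\log\zeta\big)\qquad\text{whenever }a+b=-2.
\]
By \eqref{H}, this says that all derivatives of order $\kappa$ of the two sides of the lemma agree modulo smooth functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take a finite $\kappa$ with $2\le\kappa\le\kappa(f)$ and write $Nf=v+Ng$ as in Lemma \ref{subtract}. Apply Proposition \ref{expansion} to $g$ with $w_0$ large. The terms with $|I|\le1$ are smooth. Since $b_k$ involves only $\tau^0,\dots,\tau^k$, \eqref{vanish} gives $a_{Ilk}(g)=0$ when $|I|\ge2$ and $|k|<\kappa-2$. So all other terms have weight at least $\kappa$, with equality only if $l=0$ and $|k|=\kappa-2$. By \eqref{psireg}, $Nf$ lies in $C^{\kappa-1,\theta}$ for $\theta<1$ and in $W^s$ for $s<\kappa+1$. In particular $Nf$ is smooth if $\kappa(f)=\infty$.

Now let $\kappa=\kappa(f)<\infty$. For a pair $i\ne j$, let $c_{d'}$ be the obstruction \eqref{obs} of order $\kappa$ with the given $d'$, or zero if there is none. Choose the pair and a point of its edge where $(c_0,c_1)\ne0$. By continuity we may assume that the other coordinates of the point are interior. Near it, only the terms with $I=\{i,j\}$ can be singular.

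By \eqref{transport} and \eqref{vanish}, on the edge we have $b_{i,k}b_{j,k'}g=(-1)^\kappa\tau_i^k\tau_j^{k'}g$ for $k+k'=\kappa-2$. By \eqref{vanish} again,
\[
c_{d'}=\sum_{k+2b+d'=\kappa-2}(-1)^b\tau_i^k\tau_j^{2b+d'}g.
\]
Put $\zeta=y_i+\ii\,y_j$ and extend $c_0,c_1$ constantly in $y_i,y_j$. Lemma \ref{explicit} gives, near the chosen point,
\begin{equation}\label{lead}
Nf=\frac2{\pi\kappa!}\Big(c_1\re(\zeta^\kappa\log\zeta)-c_0\im(\zeta^\kappa\log\zeta)\Big)\quad\text{modulo }C^\kappa\cap W^{\kappa+1}.
\end{equation}
Here the terms of higher weight are covered by \eqref{psireg}, and replacing a coefficient by its value on the edge produces an error with an extra factor $y_i$ or $y_j$.

Applied to the expression in large parentheses, $\partial_{y_i}^\kappa$ gives $\kappa!\,c_1\log|\zeta|+O(1)$, and $\partial_{y_i}^{\kappa-1}\partial_{y_j}$ gives $-\kappa!\,c_0\log|\zeta|+O(1)$. One of these is unbounded, so $Nf\notin C^{\kappa-1,1}$. Finally $\partial_{y_i}^{\kappa+1}$ gives $\kappa!\,(c_1y_i+c_0y_j)/|\zeta|^2$, which is not square integrable. So $Nf\notin W^{\kappa+1}$.
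\end{proof}

We now show that the boundary distance in \eqref{form2} cannot be replaced by $\ell_j=-\log|z_j|$ on the bi-disc.

\begin{prop}\label{logr}
Suppose that, in the bi-disc near the torus $|z_1|=|z_2|=1$,
\[
u=\alpha\log(\ell_1^2+\ell_2^2)+\beta+\gamma\arctan(\ell_1/\ell_2),
\]
where $\alpha,\beta,\gamma$ and $\Delta u$ are smooth up to the boundary. Then $\alpha$ and $\gamma$ vanish to infinite order on the torus, and so $u$ is smooth up to the boundary.
\end{prop}

\begin{proof}
Put $\omega=\ell_1+\ii\,\ell_2$ and write $u=A\log\omega+B\log\bar\omega+C$ with $A,B,C$ smooth. We have $\Delta\omega=0$ and $g:=\nabla\omega\cdot\nabla\omega=e^{2\ell_1}-e^{2\ell_2}$. Thus
\[
\Delta u=(\Delta A)\log\omega+(\Delta B)\log\bar\omega+\frac Q{\omega^2}+\frac{Q'}{\bar\omega^2}+\Delta C,
\]
where $Q=2\omega\nabla A\cdot\nabla\omega-gA$, and $Q'$ is formed likewise from $B$ and $\bar\omega$.

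Fix the angular variables, multiply by $|\omega|^4$, and compare terms of equal degree along rays in $(\ell_1,\ell_2)$. The functions $1,\log\omega,\log\bar\omega$ are linearly independent over the polynomials. Hence, as Taylor series in $\mathbb{C}[[\omega,\bar\omega]]$, $\Delta A=0$ and $\omega^2$ divides $\bar\omega^2Q$. So $\omega^2$ divides $Q$.

Suppose the series of $A$ is not identically zero. Write it as $\omega^jA'$, where $j$ is the largest exponent possible for all values of the angles. Then
\[
Q=(2j-1)\omega^jgA'\bmod\omega^{j+1}.
\]
The series $g$ is not divisible by $\omega$, since its linear part is $2(\ell_1-\ell_2)$. This forces $j\ge2$. But then $\Delta A=j(j-1)\omega^{j-2}gA'\bmod\omega^{j-1}$ is not zero, a contradiction. The same argument applies to $B$.
\end{proof}

For $f=\bar z_2\,d\bar z_1$ we have $\tau_1^0\tau_2^1f=-2\bar z_2\,d\bar z_1$, so $\kappa(f)=3$ and $Nf$ is not smooth. This solution therefore has the form \eqref{form2}, but not the form stated in \cite[Theorem 1.1]{E2}.

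\section{Sobolev estimates}

For data of finite smoothness we need one more estimate on a single factor.

\begin{lemma}\label{refined}
Let $2\le s\le4$, and let $f\in W^s_{(0,p)}(D)$. Put $\sigma=\frac12$ if $p\ge1$ and $\sigma=\frac32$ if $p=0$. For large positive $\lambda=\mu^2$,
\[
\|R(\lambda)f\|_s\le C(\|f\|_s+\mu^{s-2-\sigma}\|f\|_2).
\]
\end{lemma}

\begin{proof}
Extend $f$ to the whole space and split it at frequency $\mu$. This gives $f=f'+f''$, where $f'$ is smooth and
\[
\|f'\|_{r+r'}\le C\mu^{r'}\|f\|_r\quad(0\le r\le s,\ r'\ge0),\qquad\|f''\|_s+\mu^s\|f''\|\le C\|f\|_s.
\]
Take $\chi\in C_c^\infty(\mathbb{R})$ equal to $1$ near $0$. Put $h=\chi(\mu y)f'$ if $p\ge1$, and $h=\chi(\mu y)\,y\,\iota\db f'$ if $p=0$. In both cases $f'-h\in\Dom\square$. By the trace theorem, the $L^2$ norm of any $v$ over $\{y<C/\mu\}$ is $O(\mu^{-1/2}\|v\|_1)$. Hence $\|h\|_r\le C\mu^{r-\sigma}\|f\|_2$ for integers $r\ge0$, and by interpolation for real $r\ge0$. With $R=R(\lambda)$,
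\[
Rf=Rf''+Rh+\lambda^{-1}\big(f'-h+R\Delta(f'-h)\big).
\]
Apply Lemma \ref{large} to each term. Those containing $h$ are $O(\mu^{s-2-\sigma}\|f\|_2)$. The others are $O(\|f\|_s+\mu^{s-4}\|f\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Near a point of the edge $y_1=y_2=0$, take $f=y_2\nu_1$ if $q=1$. If $q\ge2$, take $f=\nu_1\wedge\nu_2\wedge\phi$, with a $(0,q-2)$-form $\phi$ chosen so that $f\ne0$ at the point. Extend $f$ smoothly. In the first case $\tau_1^0\tau_2^1f\ne0$, so $\kappa(f)\le3$. In the second $\tau_1^0\tau_2^0f\ne0$, so $\kappa(f)=2$. Theorem \ref{sharp} shows that the restrictions on $s$ are necessary.

For sufficiency we may assume $s\ge2$, by interpolation with $L^2$. Fix $j$, let $\Omega'$ be the product of the other factors, and let $\square'$ be its complex Laplacian. The space $W^s(\Omega)$ is the intersection over $j$ of the spaces $W^s(\Omega_j)\otimes L^2(\Omega')$, so it is enough to bound $Nf$ in the latter. We may also assume that $f$ has degree $p$ in $\Omega_j$ and $q-p$ in $\Omega'$.

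In a spectral representation of $\square'$, the operator $N$ acts as $(\square_j+\lambda)^{-1}$, with $\lambda$ in the spectrum of $\square'$. If $p=0$, this spectrum is bounded away from zero. By Proposition \ref{examples} and the Neumann series, the resolvents are uniformly bounded on $W^s(\Omega_j)$ over bounded parts of the spectrum. Lemma \ref{refined} covers the rest. With $\theta=\max(0,s-2-\sigma)$, we obtain
\[
\|Nf\|_{W^s\otimes L^2}\le C\big(\|f\|_{W^s\otimes L^2}+\|(1+\square')^{\theta/2}f\|_{W^2\otimes L^2}\big).
\]
Our restrictions on $s$ give $\theta<\frac12$ if $q-p\ge1$, and $\theta<\frac32$ if $q-p=0$. Since $W^s(\Omega)\subset W^2(\Omega_j)\otimes W^\theta(\Omega')$, it remains to show that $W^\theta(\Omega')$ embeds in the domain of $(\square')^{\theta/2}$ in these ranges.

In every degree, $W^1_0$ lies in the domain of $(\square')^{1/2}$. On a Lipschitz domain, $[L^2,W_0^1]_\theta=W^\theta$ for $\theta<\frac12$. This gives the first range. In degree zero all of $W^1$ lies in the domain of $(\square')^{1/2}$, which gives $\theta\le1$. For $1<\theta<\frac32$ and a function $g$, use
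\[
\|(\square')^{\theta/2}g\|=\|(\square')^{(\theta-1)/2}\db g\|
\]
and apply the first range to $\db g$.
\end{proof}

\end{document}
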